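\documentclass[10pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\lp}{l_{\mathrm{Pl}}}

\begin{document}

\title{\textbf{Duplication experiment in Schwarzschild black holes without large $N$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the duplication experiment for an old Schwarzschild black hole.
Yeom and Zoe argued that it succeeds when the number $N$ of massless fields is large; for small $N$, the scrambling time is usually thought to prevent it.
We show that it can be completed with $N=1$.
We assume that the black hole is purified by an accessible memory, that scrambling is described by gravitational eikonal scattering, and that the interior is semi-classical.
An observer who hovers at proper distance $\rho$ from the horizon can then recover a qubit released at distance $\ell$ after the time $4GM[\log(\rho\ell/\lp^{2})+O(1)]$.
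The fidelity is arbitrarily close to one, the probability of success is bounded below independently of the mass $M$, and he knows on the spot whether he has succeeded.
He can afterwards reach the original qubit in a nearly flat region, and no trans-Planckian signal is needed.
For measurements of the same strength, we show that no decoder shortens this delay by more than a double logarithm.
\end{abstract}

\newpage

\tableofcontents

\newpage

\section{Introduction}

If black hole evaporation is unitary, contrary to Hawking's calculation \cite{Hawking}, then a qubit that falls through the horizon also appears in the radiation.
Black hole complementarity \cite{STU} accepts the two copies, on the ground that nobody can collect both.
The evidence is the duplication experiment \cite{ST}: an observer who waits for the outside copy enters too late to receive the inside one.
For an old black hole, he has to wait only for the scrambling time, and the experiment appears to fail by a narrow margin \cite{HP}\cite{SS}.

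Yeom and Zoe \cite{YZ} challenged this conclusion by using $N$ massless fields.
With the Page time \cite{Page}, they need $N\sim\exp M^{2}$, where $M$ is the mass in Planck units before their re-scaling.
With the scrambling time, they argue that a moderate $N$ is enough.
However, the latter argument depends on an assumed coefficient of $M\log M$, and the energy of the signal is below the black hole mass only by a power of $N$.
Related proposals use large $N$ outside the event horizon \cite{HLY}, two dimensions \cite{KLY}, or the region beyond an inner horizon \cite{GS}\cite{YZ2}\cite{HHSY}.
The firewall argument \cite{AMPS} does not need large $N$, but it concerns the partner of a Hawking quantum.
To our knowledge, the experiment with an in-falling qubit, a neutral black hole, and small $N$ is still regarded as impossible; see \cite{Muth} for a review.

We introduce the following setup: \textit{the observer decodes near the horizon, using data prepared beforehand from the early radiation.}
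In this setup we derive the waiting time, and we find that the duplication experiment succeeds for $N=1$ and all sufficiently large $M$.
The energy of the in-falling qubit and the accelerations of the observers can be smaller than the Planck scale by powers of $M$.

Several ingredients are known.
Our decoder is a version of the probabilistic decoder of Yoshida and Kitaev \cite{YK}.
Precomputation is due to Oppenheim and Unruh \cite{OU}.
Maldacena, Stanford, and Yang \cite{MSY} observed that classical measurements of the new radiation can suffice, and that a two-sided correlator at late times only registers whether a shock wave is present.
Bousso and Penington \cite{BP} pointed out that information reaches near-horizon modes earlier than it reaches distant ones.
The new steps are a decoder that never has to send its input away from the horizon, a bound on its fidelity for arbitrary shock profiles in four dimensions, and the resulting duplication experiment.

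In Section~\ref{sec:review}, we recall the experiment and state our assumptions.
In Section~\ref{sec:methods}, we construct the decoder.
In Section~\ref{sec:app}, we complete the experiment, derive a lower bound on the delay, and compare with earlier work.
In Section~\ref{sec:dis}, we discuss which assumption may fail.

\section{\label{sec:review}A short review of the duplication experiment}

We set $c=\hbar=1$, $G=\lp^{2}$, and $r_{0}=2GM$.

\subsection{Geometry near the horizon}

We normalize the Kruskal coordinates by
\begin{eqnarray}\label{kruskal}
ds^{2}=-\frac{r_{0}}{r}e^{1-r/r_{0}}dUdV+r^{2}d\Omega^{2},\qquad
UV=4r_{0}^{2}\left(1-\frac{r}{r_{0}}\right)e^{r/r_{0}-1}.
\end{eqnarray}
The exterior is $U<0<V$ and the singularity is $UV=4r_{0}^{2}/e$.
Let $y$ be Cartesian coordinates on a small patch of the sphere.
For $|UV|\ll r_{0}^{2}$ and $|y|\ll r_{0}$, the metric is $-dUdV+dy^{2}$.
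An observer hovering at proper distance $\rho\ll r_{0}$ follows
\begin{eqnarray}\label{hover}
U=-\rho e^{-\eta},\qquad V=\rho e^{\eta},
\end{eqnarray}
where the Rindler time $\eta$ is the Schwarzschild time divided by $4GM$.

\subsection{The duplication experiment}

Two spins $a$ and $b$ are prepared in the state $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt{2}$.
Alice drops $a$ into the black hole.
Bob keeps $b$, obtains a spin $h$ from the radiation, and then goes after $a$.
Once he has all three, he tests either $ab$ or $hb$ for the state $|\Phi\rangle$.
Let $F_{a}$ and $F_{h}$ be the probabilities that these tests are passed.
The two projectors satisfy $\Phi_{ab}\Phi_{hb}\Phi_{ab}=\Phi_{ab}/4$, so their sum has norm $3/2$.
Hence every state of three spins obeys
\begin{eqnarray}\label{monogamy}
F_{a}+F_{h}\leq\frac{3}{2}.
\end{eqnarray}
This includes states obtained by selecting the outcomes of earlier measurements.
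We say that the experiment succeeds if Equation~(\ref{monogamy}) is violated.

In the usual estimate, Alice falls freely and crosses the horizon at $V\sim r_{0}$, while Bob crosses at $V\sim r_{0}e^{\Delta}$.
Her signal must fit into $U\lesssim r_{0}e^{-\Delta}$, and so its energy is at least of order $e^{\Delta}/r_{0}$.
For the scrambling time, $\Delta\simeq\log(r_{0}^{2}/\lp^{2})$, this is of order $M$.

\subsection{Assumptions}

We use three assumptions.
\begin{enumerate}
\item[(i)] \textit{Old black hole.}
The black hole and its atmosphere form a quantum system in a thermal state, for example inside a reflecting cavity.
This state is purified by a distant memory $E$, the early radiation.
A third agent, Charlie, can perform any operation on $E$ and may take as long as he needs.
\item[(ii)] \textit{Gravitational scrambling.}
Effective field theory holds at distances much larger than $\lp$ from the horizon.
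Correlators of early and late exterior operators, in any ordering, are given by the eikonal rule of Section~\ref{sec:eikonal}.
\item[(iii)] \textit{Semi-classical interior.}
Where the curvature is small, in-falling matter obeys local physics on the metric (\ref{kruskal}), whatever is done to $E$.
In particular, $a$ remains the partner of $b$.
An observer who reaches $a$, or a signal carrying it, can acquire it with arbitrarily small error.
\end{enumerate}
Assumption (i) is the setting of Hayden and Preskill \cite{HP} at finite temperature.
Assumption (ii) is the calculation from which the scrambling time is normally derived \cite{ShSt}; it replaces the assumed retrieval time of \cite{YZ}.
Assumptions (i) and (ii) concern only the outside.
Complementarity asserts that they can be combined with (iii) without any observable contradiction.

As in \cite{ST}\cite{HP}\cite{YZ}, laboratories are treated as ideal test systems.
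We estimate their back-reaction in the Appendix.

\section{\label{sec:methods}Methods of near-horizon decoding}

\subsection{A simple estimate}

Alice releases a particle of mass $1/\ell$ from rest at proper distance $\ell$ and at time $\eta=-\Delta$.
We call it the carrier.
Bob measures the radiation at proper distance $\rho$, starting at $\eta=0$.
Throughout the paper,
\begin{eqnarray}\label{range}
\lp\ll\ell\ll\rho\ll r_{0}.
\end{eqnarray}
The carrier crosses the horizon with null momentum $P\sim e^{\Delta}/\ell$ and shifts out-going rays by an amount of order $GP$.
Bob sees the rays at $U\sim-\rho$.
He can therefore notice the carrier when
\begin{eqnarray}\label{estimate}
e^{\Delta}\sim\frac{\rho\ell}{\lp^{2}}.
\end{eqnarray}

In the rest frame of the carrier, Bob is then at $V\sim\rho e^{\Delta}$.
A signal emitted at $U\sim\ell$ would reach him at $UV\sim(\rho\ell/\lp)^{2}$, which can be much smaller than $r_{0}^{2}$.

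This alone does not give a duplication experiment, because decoding also requires $E$.
If Bob sends his data up to $r\sim 2r_{0}$ and waits for the answer, his $V$ grows by the factor $(r_{0}/\rho)^{2}$.
The meeting point moves to $UV\sim r_{0}^{2}\ell^{2}/\lp^{2}$, beyond the singularity.
Thus the round trip restores the usual obstruction, and our task is to decode without it.

\subsection{\label{sec:eikonal}The eikonal theory}

We use one free massless scalar $\phi$ and a free massive field for the carrier.
Near the horizon, the purified thermal state is represented by the Minkowski vacuum
$|\Omega\rangle=|\Omega_{\mathrm{in}}\rangle|\Omega_{\mathrm{out}}\rangle$ in $\mathcal{H}_{\mathrm{in}}\otimes\mathcal{H}_{\mathrm{out}}$.
Here $\mathcal{H}_{\mathrm{in}}$ is the Fock space of the carrier and $\mathcal{H}_{\mathrm{out}}$ is that of $\phi$.

Each exterior operator $O$ has a mirror operator $O'=JOJ$ acting on $E$, where $J$ is the modular conjugation.
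It satisfies
\begin{eqnarray}\label{mirror}
O'|\Omega\rangle=e^{-\pi K}O^{\dagger}|\Omega\rangle,
\end{eqnarray}
where $K$ generates translations of $\eta$.
In the representation above, $J$ acts by $(U,V)\rightarrow(-U,-V)$ \cite{BW}.
This is only a way of computing thermal correlators; we do not identify $E$ with any part of the interior.

Let $P(x)=\int T_{VV}dV$ be the null momentum density of the carrier on $U=0$, at transverse position $x$.
Let $Q(y)=\int T_{UU}dU$ be that of $\phi$ on $V=0$.
These operators are non-negative, commute with each other, and annihilate the vacuum.
The total momentum $P=\int P(x)d^{2}x$ annihilates only $|\Omega_{\mathrm{in}}\rangle$.

The carrier shifts the out-going ray at $y$ by $s(y)$, where $(-\nabla^{2}+r_{0}^{-2})s(y)=16\pi GP(y)$ on the horizon sphere \cite{DtH}.
Thus $s(y)=\int f(x,y)P(x)d^{2}x$, and at angular separation $\vartheta$,
\begin{eqnarray}
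f=\frac{4\pi G}{\cosh(\sqrt{3}\pi/2)}\;{}_{2}F_{1}\left(\frac{1+i\sqrt{3}}{2},\frac{1-i\sqrt{3}}{2};1;\cos^{2}\frac{\vartheta}{2}\right).
\end{eqnarray}
In the planar approximation we put $\vartheta=\min(|x-y|/r_{0},\pi)$.
All coefficients of the series are positive, the prefactor exceeds $G$, and the singularity at $\vartheta=0$ is logarithmic.
Hence
\begin{eqnarray}\label{fbound}
G\leq f(x,y)\leq CG\left(1+\log_{+}\frac{r_{0}}{|x-y|}\right)
\end{eqnarray}
with a numerical constant $C$ and $\log_{+}=\max(\log,0)$.
We need nothing else about $f$.
In particular, $s(y)\geq GP$ for every $y$.

Define the eikonal phase $\delta=\int s(y)Q(y)d^{2}y\geq0$.
For an early exterior operator $W$ on $\mathcal{H}_{\mathrm{in}}$ and a late exterior operator $X$ on $\mathcal{H}_{\mathrm{out}}$, the \textit{eikonal rule} is to compute correlators in $|\Omega\rangle$ after the replacements
\begin{eqnarray}\label{rule}
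W\rightarrow W,\qquad X\rightarrow e^{-i\delta}Xe^{i\delta},\qquad
W'\rightarrow e^{-i\delta}W'e^{i\delta},\qquad X'\rightarrow X'.
\end{eqnarray}
On $V=0$, the second replacement is $\phi(U,y)\rightarrow\phi(U-s(y),y)$.
This rule goes back to \cite{tH}\cite{KVV}\cite{ShSt}; its operator form is that of Penington and Tabor \cite{PT}.
Its use for near-horizon operators of a Schwarzschild black hole is our assumption (ii).

At the delay (\ref{estimate}), the collision has a gravitational radius of order $\lp$ and an impact parameter of order $\rho\gg\lp$, which is the usual eikonal regime.
We treat the rule as exact.
All constants below are fixed before the ratios in Equation~(\ref{range}) are taken to be small, so corrections that vanish with these ratios do not change our conclusions.

\subsection{The scheme of decoding}

An \textit{encoding} is a pair of operators $W_{0},W_{1}$ of the carrier field, localized within a distance $\ell/2$ of the release point, such that
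\begin{eqnarray}\label{encoding}
W_{i}^{\dagger}W_{j}=\delta_{ij}\Pi,\qquad 0\leq\Pi\leq1,\qquad\langle\Omega|\Pi|\Omega\rangle>0.
\end{eqnarray}
Alice applies the contraction $\sum_{i}W_{i}\otimes\langle i|_{a}$, which transfers $a$ to the carrier.
She knows whether it has worked, and by Equation~(\ref{encoding}) this outcome carries no information about $a$.
We keep the encoding fixed in units of $\ell$ in her rest frame.

Such operators exist.
Give the carrier field two components, and form one oscillator from each by smearing the field and its conjugate momentum near the release point.
Then take $W_{0}=|1,0\rangle\langle0,0|$ and $W_{1}=|0,1\rangle\langle0,0|$.

By Equation~(\ref{mirror}), the matrix
\begin{eqnarray}
\Gamma_{il}\equiv\langle\Omega|W_{i}W_{l}'|\Omega\rangle=\langle\Omega|W_{l}^{\dagger}e^{-\pi K}W_{i}|\Omega\rangle
\end{eqnarray}
is a Gram matrix of the vectors $e^{-\pi K/2}W_{i}|\Omega\rangle$.
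These are linearly independent, since the vectors $W_{i}|\Omega\rangle$ are non-zero and orthogonal.
Hence $\Gamma$ is positive definite, and we can define
\begin{eqnarray}\label{p0}
p_{0}=\frac{1}{\mathrm{tr}\,\Gamma^{-2}},\qquad c_{jl}=\sqrt{p_{0}}\,(\Gamma^{-1})_{lj},
\end{eqnarray}
so that $\sum|c_{jl}|^{2}=1$.
The number $p_{0}>0$ depends only on the encoding, and not on $M$, $\rho$, or $\Delta$.

Bob hovers at $y=0$.
He has $n$ detectors, which follow Equation~(\ref{hover}) at $y_{k}=(2k\rho,0)$ for $k=1,\dots,n$.
Fix a smooth function $g\geq0$ with support in $[0,1]$ and $\int g=1$.
The $k$-th detector measures
\begin{eqnarray}
X_{k}=2\pi\rho\int d\eta\,g(\eta)\,\phi(-\rho e^{-\eta},\rho e^{\eta},y_{k}).
\end{eqnarray}
Since $\sinh(1/2)<1$, different detectors act at space-like separation, and the $X_{k}$ commute.
Every reading is given an independent Gaussian error of variance one, so that the measurement costs finite energy.

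The scheme has three steps.
\begin{enumerate}
\item In advance, Charlie prepares a spin $h$ and an auxiliary spin in the state $\sum c_{jl}|j\rangle_{h}|l\rangle$.
He applies $\sum_{l}W_{l}'\otimes\langle l|$ to $E$ and the auxiliary spin.
He then measures the $X_{k}'$, obtaining readings $x_{k}'$.
He sends $h$ and his outcomes toward Bob.
\item Alice applies her encoding at $\eta=-\Delta$ and tells Bob whether it worked.
\item Bob obtains readings $x_{k}$ of the $X_{k}$.
He \textit{accepts} if both encodings worked and
\begin{eqnarray}\label{test}
Y\equiv\sum_{k=1}^{n}x_{k}x_{k}'\geq\frac{n}{8}.
\end{eqnarray}
\end{enumerate}
Light from all the detectors reaches Bob by $\eta_{1}=1+2\,\mathrm{arcsinh}\,n$.
Charlie's package does not depend on Bob's data, so it can be timed to arrive along in-going rays with $e\rho<V<\rho e^{\eta_{1}}$.
These rays are outside the causal past of the measurements and cannot disturb them.
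Thus Bob knows at $\eta_{1}$ whether he accepts.

\medskip
\noindent\textbf{Claim 1.}
\textit{Assume (i) and (ii), and fix an encoding and $0<\epsilon<1$.
There are constants $n$ and $A$, depending only on the encoding, $g$, and $\epsilon$, with the following property.
If}
\begin{eqnarray}\label{delay}
e^{\Delta}\geq A\,\frac{\rho\ell}{\lp^{2}},
\end{eqnarray}
\textit{then Bob accepts with probability at least $p_{0}/2$, and $F_{h}\geq1-\epsilon$ given acceptance.}
\medskip

We prove this in the next two subsections.

\subsection{Detection of the shock wave}

We first regard $s(y)\geq0$ as a given function and compute the probability $T[s]$ that the test (\ref{test}) is passed.

For $V>0$, the field is determined by its values on $V=0$:
\begin{eqnarray}
\phi(U,V,y_{0})=\frac{1}{\pi V}\int d^{2}y\,(\partial_{U}\phi)\left(U-\frac{|y-y_{0}|^{2}}{V},0,y\right).
\end{eqnarray}
One checks this on plane waves by a Gaussian integration.
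Put $\lambda_{k}=1+|y-y_{k}|^{2}/\rho^{2}$.
The shifted operators and the mirror operators are then
\begin{eqnarray}
X_{k}^{s}&=&2\int d^{2}y\,d\eta\,g(\eta)e^{-\eta}\,(\partial_{U}\phi)\left(-\rho\lambda_{k}e^{-\eta}-s(y),0,y\right),\\
X_{l}'&=&-2\int d^{2}y\,d\eta\,g(\eta)e^{-\eta}\,(\partial_{U}\phi)\left(\rho\lambda_{l}e^{-\eta},0,y\right).
\end{eqnarray}
The two-point function on the null plane is
\begin{eqnarray}\label{null}
\langle\partial_{U}\phi(U,y)\,\partial_{U}\phi(\tilde{U},\tilde{y})\rangle=-\frac{\delta^{2}(y-\tilde{y})}{4\pi(U-\tilde{U}-i0)^{2}}.
\end{eqnarray}
It is invariant under $y$-dependent translations, so $\langle X_{k}^{s}X_{l}^{s}\rangle$ does not depend on $s$.
Also, $X_{k}^{s}$ is supported in $U<0$ and $X_{l}'$ in $U>0$.
Therefore all $2n$ operators commute, and the readings form a centered Gaussian vector.

The cross covariance follows from Equation~(\ref{null}):
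\begin{eqnarray}\label{cross}
C_{kl}[s]\equiv\langle X_{k}^{s}X_{l}'\rangle=\frac{1}{\pi}\int d^{2}y\,d\eta\,d\tilde{\eta}\,
\frac{g(\eta)g(\tilde{\eta})\,e^{-\eta-\tilde{\eta}}}{\left(\rho\lambda_{k}e^{-\eta}+\rho\lambda_{l}e^{-\tilde{\eta}}+s(y)\right)^{2}}.
\end{eqnarray}
It is non-negative and decreases when $s(y)$ increases.
This monotonicity is why we do not need the transverse shape of the shock.

For $k=l$ and constant $s$, we use $d^{2}y=\pi\rho^{2}d\lambda$.
Without a shock,
\begin{eqnarray}\label{mean0}
C_{kk}[0]=\int d\eta\,d\tilde{\eta}\,\frac{g(\eta)g(\tilde{\eta})}{4\cosh^{2}\frac{\eta-\tilde{\eta}}{2}}\geq\frac{1}{4\cosh^{2}(1/2)}>\frac{3}{16}.
\end{eqnarray}
Now suppose that $s(y)\geq6\rho$ everywhere.
With $m=e^{-(\eta+\tilde{\eta})/2}\leq1$, we have $e^{-\eta}+e^{-\tilde{\eta}}\geq2m$ and $m/(2\lambda m+6)\leq1/(2\lambda+6)$.
Hence
\begin{eqnarray}\label{mean1}
C_{kk}[s]\leq\int_{1}^{\infty}\frac{d\lambda}{(2\lambda+6)^{2}}=\frac{1}{16}.
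\end{eqnarray}
In the two cases, the mean of $Y$ lies on opposite sides of $n/8$, at a distance of at least $n/16$.

Next we bound the fluctuations.
Let $j=|k-l|$.
The Wightman function $1/[4\pi^{2}(\Delta x)^{2}]$ gives
\begin{eqnarray}
0\leq\langle X_{k}X_{l}\rangle=\langle X_{k}'X_{l}'\rangle&\leq&\frac{1}{4j^{2}-4\sinh^{2}(1/2)}\;\leq\;\frac{1}{2j^{2}}\qquad(j\geq1),\\
0\leq C_{kl}[s]\leq C_{kl}[0]&\leq&\frac{1}{4j^{2}+4}.
\end{eqnarray}
The variance $\sigma^{2}=\langle X_{k}^{2}\rangle$ is finite and depends only on $g$.
Including the reading errors, each row of the $2n\times2n$ covariance matrix sums to less than
\begin{eqnarray}
\Lambda\equiv\sigma^{2}+4.
\end{eqnarray}
Its norm is therefore at most $\Lambda$, for every $n$ and every $s\geq0$.

Diagonalizing the quadratic form, we can write $Y=\sum_{i=1}^{2n}\mu_{i}z_{i}^{2}$, where the $z_{i}$ are independent standard normal variables and $|\mu_{i}|\leq\Lambda/2$.
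For $|u|\leq1/4$, one has $\log\langle e^{u(z^{2}-1)}\rangle=-u-\frac{1}{2}\log(1-2u)\leq2u^{2}$.
Thus
\begin{eqnarray}
\left\langle e^{\xi(Y-\langle Y\rangle)}\right\rangle\leq e^{n\xi^{2}\Lambda^{2}}\qquad\mathrm{for}\quad|\xi|\leq\frac{1}{2\Lambda}.
\end{eqnarray}
Markov's inequality with $\xi=\pm1/(32\Lambda^{2})$ shows that a deviation of $n/16$ in a given direction has probability at most $\theta_{n}=\exp[-n/(1024\Lambda^{2})]$.
Together with Equations~(\ref{mean0}) and (\ref{mean1}), this gives
\begin{eqnarray}\label{filter}
T[0]\geq1-\theta_{n},\qquad T[s]\leq\theta_{n}\quad\mathrm{if}\quad s(y)\geq6\rho\ \ \mathrm{for\ all}\ y.
\end{eqnarray}

\subsection{Fidelity of the copy}

The phase $\delta$ vanishes on $|\Omega_{\mathrm{out}}\rangle$.
Hence, by Equation~(\ref{rule}), the unnormalized state after both encodings have worked is $|\Psi\rangle|\Omega_{\mathrm{out}}\rangle$, where
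\begin{eqnarray}
|\Psi\rangle=\frac{1}{\sqrt{2}}\sum_{i,j,l}c_{jl}\,|i\rangle_{b}|j\rangle_{h}\,W_{i}W_{l}'|\Omega_{\mathrm{in}}\rangle,\qquad\langle\Psi|\Psi\rangle\leq1.
\end{eqnarray}
By Equation~(\ref{p0}), its vacuum component is
\begin{eqnarray}\label{vacuum}
\langle\Omega_{\mathrm{in}}|\Psi\rangle=\frac{1}{\sqrt{2}}\sum_{i,j,l}\Gamma_{il}c_{jl}\,|i\rangle_{b}|j\rangle_{h}=\sqrt{p_{0}}\,|\Phi\rangle_{bh}.
\end{eqnarray}
In particular, $p_{0}\leq1$.

The operators $s(y)$ commute with each other and with $P$, so we can diagonalize them together.
The test then acts on $\mathcal{H}_{\mathrm{in}}$ as the operator $T=T[s]$, which satisfies $0\leq T\leq1$ and commutes with $P$.
The unnormalized state of $bh$ upon acceptance is
\begin{eqnarray}\label{accepted}
\mathrm{tr}_{\mathrm{in}}\left(T|\Psi\rangle\langle\Psi|\right)=T[0]\,p_{0}\,|\Phi\rangle\langle\Phi|+\omega,
\end{eqnarray}
where $\omega\geq0$ is the contribution of $P>0$.

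Write $P=e^{\Delta}\hat{P}/\ell$, so that $\hat{P}$ is the dimensionless momentum in Alice's frame.
The spectral measure $\nu$ of $\hat{P}$ in $|\Psi\rangle$ is finite and depends only on the encoding.
If Equation~(\ref{delay}) holds and $\hat{P}\geq6/A$, then $s(y)\geq GP\geq6\rho$.
Therefore Equation~(\ref{filter}) implies
\begin{eqnarray}
\mathrm{tr}\,\omega\leq\theta_{n}+\nu\left(0<\hat{P}<6/A\right).
\end{eqnarray}
The first term tends to zero as $n\rightarrow\infty$.
The second tends to zero as $A\rightarrow\infty$, because the interval shrinks to the empty set.
Choose $n$ and $A$ so that each term is at most $\epsilon p_{0}/4$.
Then $T[0]\geq1/2$.
The first term of Equation~(\ref{accepted}) has trace at least $p_{0}/2$, and the second has trace at most $\epsilon p_{0}/2$.
This proves Claim~1.

In short, \textit{Bob tests for the absence of a shock wave, and the only component without a shock wave has $b$ and $h$ in the state $|\Phi\rangle$.}

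\section{\label{sec:app}Applications}

\subsection{Schwarzschild black holes with $N=1$}

\noindent\textbf{Claim 2.}
\textit{Assume (i)--(iii), fix an encoding and $0<\epsilon<1/4$, and take equality in Equation~(\ref{delay}).
Bob can obtain $a$ at $|UV|\ll r_{0}^{2}$, with a proper acceleration of order $1/\rho$ at most, in either of two ways:}
\begin{enumerate}
\item[(a)] \textit{if $\rho\ell\ll r_{0}\lp$, from a radial signal whose energy in the frame of the carrier is of order $1/\ell$;}
\item[(b)] \textit{if $\rho^{2}\ell\ll r_{0}\lp^{2}$, by coming to rest next to the carrier itself.}
\end{enumerate}
\textit{In both cases he accepts with probability at least $p_{0}/2$, and then $F_{a}+F_{h}\geq2-2\epsilon>3/2$.}
\medskip

To see this, we boost the coordinates so that Alice releases the carrier at $\eta=0$.
With $t=(U+V)/2$ and $z=(V-U)/2$, the carrier starts at rest at $t=0$, $z=\ell$.
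Bob decides at the time $\chi=\Delta+\eta_{1}$, where
\begin{eqnarray}\label{chi}
e^{\chi}\leq C_{0}\frac{\rho\ell}{\lp^{2}},\qquad C_{0}=eA(2n+1)^{2}.
\end{eqnarray}
The constant $C_{0}$ does not depend on $M$.

If he accepts, he reverses his acceleration.
In terms of his proper time $\tau$ from that moment, he follows
\begin{eqnarray}\label{path}
U=\rho e^{-\chi}\left(e^{\tau/\rho}-2\right),\qquad V=\rho e^{\chi}\left(2-e^{-\tau/\rho}\right).
\end{eqnarray}
This curve joins Equation~(\ref{hover}) with continuous velocity, has acceleration $1/\rho$, and stays in $V<2\rho e^{\chi}$.

For (a), we use the criterion of \cite{ST}\cite{HP}\cite{YZ}.
The carrier crosses the horizon at $t=\ell$, and the spin is sent outward within a further proper time $\ell$.
The signal occupies $0<U\leq\ell$ and needs an energy of order $1/\ell$.
Bob crosses it at
\begin{eqnarray}
UV\leq2\ell\rho e^{\chi}\leq2C_{0}\left(\frac{\rho\ell}{\lp}\right)^{2}\ll r_{0}^{2}.
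\end{eqnarray}
Since $dU/d\tau\sim\ell/\rho$ at $U\sim\ell$, he sees a frequency of order $1/\rho$.

For (b), he follows Equation~(\ref{path}) until $\tau=\rho\chi$.
He is then at rest in Alice's frame, behind the horizon, with $t\leq\rho e^{\chi}$ and $z\leq\rho e^{\chi}$.
The carrier has a spread of velocities.
However, there is a $v<1$, depending only on the encoding and $\epsilon$, such that speeds above $v$ have probability less than $\epsilon p_{0}/4$.
Moving at speed $(1+v)/2$, Bob reaches any inertial body of speed at most $v$ and stops beside it by $t=C_{v}\rho e^{\chi}$, where $C_{v}$ depends only on $v$.
Each change of velocity takes a time of order $\rho$.
The whole experiment therefore lies in a region of size
\begin{eqnarray}
L=C_{v}\rho e^{\chi}\leq C_{v}C_{0}\frac{\rho^{2}\ell}{\lp^{2}}\ll r_{0}.
\end{eqnarray}

The large boost does not spoil the flat approximation.
The radial conformal factor in Equation~(\ref{kruskal}) is $1+O(UV/r_{0}^{2})$.
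It changes the acceleration along Equation~(\ref{path}) by an amount of order $(|U|\dot{V}+V\dot{U})/r_{0}^{2}$.
Relative to $1/\rho$, this is $O((\rho^{2}+\rho\ell e^{\chi})/r_{0}^{2})$ in case (a) and $O(L^{2}/r_{0}^{2})$ in case (b).
Both are small.

Finally, by (iii), we can arrange that the probability for Alice's encoding to work, and for Bob then to miss $a$ or to see $ab$ fail its test, is at most $\epsilon p_{0}/2$.
This is a bound before any selection on $Y$.
Dividing by the acceptance probability gives $F_{a}\geq1-\epsilon$.
Claim~1 gives $F_{h}\geq1-\epsilon$, and Claim~2 follows.

As an example, take $\ell=M^{1/5}$ and $\rho=M^{1/3}$ in Planck units.
Then $L\sim M^{13/15}\ll r_{0}$.
The delay is $\Delta\simeq(8/15)\log M$, to be compared with the scrambling time $2\log M$.
The mass of the carrier and all accelerations are at most of order $M^{-1/5}$.

We conclude that, \textit{under (i)--(iii), a single observer can see a violation of quantum mechanics in every sufficiently large Schwarzschild black hole with one massless field.}

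\subsection{Can the delay be made shorter?}

We now allow Bob to use any number of massless fields.
Let him apply any isometry $B$, built from late exterior operators, that couples these fields to his apparatus.
Let any decoder then act on the apparatus and on $E$, with no restriction on communication.
Suppose that Alice's encoding works and the decoder accepts with joint probability $p$, and that the output has fidelity $F_{h}$.

\medskip
\noindent\textbf{Claim 3.}
\textit{Assume (i) and (ii). Then}
\begin{eqnarray}\label{converse}
p\left|F_{h}-\frac{1}{4}\right|\leq3\sqrt{\langle\delta\rangle},\qquad
\langle\delta\rangle=\int d^{2}x\,d^{2}y\,f(x,y)\langle P(x)\rangle\langle Q(y)\rangle,
\end{eqnarray}
\textit{where $\langle P(x)\rangle=\frac{1}{2}\sum_{i}\langle\Omega|W_{i}^{\dagger}P(x)W_{i}|\Omega\rangle$ and $\langle Q(y)\rangle=\langle\Omega|B^{\dagger}Q(y)B|\Omega\rangle$.}
\medskip

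The proof uses the squared commutator familiar from \cite{ShSt}.
Define
\begin{eqnarray}
|\Xi_{0}\rangle=\frac{1}{\sqrt{2}}\sum_{i}|i\rangle_{b}\otimes W_{i}|\Omega_{\mathrm{in}}\rangle\otimes B|\Omega_{\mathrm{out}}\rangle.
\end{eqnarray}
By Equation~(\ref{rule}), this is the state obtained by applying Bob's operator first and Alice's second.
The actual order gives $|\Xi\rangle=e^{-i\delta}|\Xi_{0}\rangle$.

Every operator $O$ on the apparatus and $E$ commutes with the $W_{i}$, so that $W_{i}^{\dagger}OW_{j}=\delta_{ij}\Pi O$.
Thus, in $|\Xi_{0}\rangle$, the spin $b$ is maximally mixed and uncorrelated with the input of the decoder, and the fidelity is $1/4$.
The quantity $p(F_{h}-1/4)$ is the expectation value of an operator of norm at most $3/4$.
Both vectors have norm at most one, and hence
\begin{eqnarray}
p\left|F_{h}-\frac{1}{4}\right|\leq\frac{3}{2}\,\|\Xi-\Xi_{0}\|.
\end{eqnarray}
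Since $\delta\geq0$, we have $\|\Xi-\Xi_{0}\|^{2}=\langle2-2\cos\delta\rangle\leq2\langle\delta\rangle$, which proves Claim~3.

In particular, selection of outcomes cannot imitate a copy: without gravitational scattering, $F_{h}=1/4$.

Now let the encoding have finite mean momentum, so that $\langle P\rangle\propto e^{\Delta}/\ell$.
We say that Bob's measurement has \textit{strength} $q$ at distance $\rho$ if $\int\langle Q(y)\rangle d^{2}y\leq q/\rho$ and $\langle Q(y)\rangle\leq q/\rho^{3}$.
Each detector of Section~\ref{sec:methods} contributes a density of order $(\rho\lambda_{k})^{-3}$, so our scheme has $q=O(n)$.
Using the upper bound in Equation~(\ref{fbound}) and splitting the $y$ integral at $|x-y|=\rho$, we obtain
\begin{eqnarray}
\langle\delta\rangle\leq C'q\,e^{\Delta}\frac{\lp^{2}}{\rho\ell}\log\frac{r_{0}}{\rho},
\end{eqnarray}
where $C'$ depends only on the encoding.
Therefore any fixed $p>0$ and $F_{h}>1/4$ require
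\begin{eqnarray}\label{lower}
\Delta\geq\log\frac{\rho\ell}{q\,\lp^{2}}-\log\log\frac{r_{0}}{\rho}-O(1).
\end{eqnarray}
For bounded strength, \textit{the delay in Claim~1 is optimal up to the double logarithm.}

\subsection{Comparison with large $N$ re-scaling}

If Bob monitors each of $N$ fields as we monitored $\phi$, then $q\propto N$.
The lower bound (\ref{lower}) becomes a function of $\rho\ell/(N\lp^{2})$ and $r_{0}/\rho$.
Both ratios are invariant under the re-scaling of \cite{YZ}, which multiplies all lengths by $\sqrt{N}$.
Extrapolated to $\rho\sim\ell\sim r_{0}$, the bound agrees with the retrieval time $\log[r_{0}^{2}/(N\lp^{2})]$ found from quantum extremal surfaces \cite{Penington}.

Thus $N$ fields lower the bound by $\log N$, at the price of raising the cutoff length to $\sqrt{N}\lp$ \cite{DG}.
Moving the observers toward the horizon shortens the delay by $\log(r_{0}^{2}/\rho\ell)$ and leaves the cutoff unchanged.
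The second gain grows with $M$.
This is why we need no large $N$, and why our signal is sub-Planckian and not merely lighter than the black hole.

\subsection{Comparison with firewalls and islands}

Almheiri, Marolf, Polchinski, and Sully \cite{AMPS} already showed that the postulates of complementarity conflict for small $N$, and they also used near-horizon modes.
We do not claim that conflict as new.
Their argument leaves the estimate of \cite{ST}\cite{HP}\cite{SS} for an in-falling qubit untouched.
Claim~2 shows that this estimate does not protect complementarity even in the experiment for which it was made.

Bousso and Penington \cite{BP} obtain a shortened retrieval time from the island of all modes outside a sphere near the horizon.
The flight-time part of their argument already suggests the scaling (\ref{estimate}).
However, their reconstruction acts jointly on those modes and on the distant radiation.
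As we saw in Section~\ref{sec:methods}, it is the removal of this joint operation that makes our experiment possible.

They also argue that effective field theory may fail within $\sqrt{r_{0}\lp}$ of the horizon.
Our assumption (ii) is the original postulate of \cite{STU}, with a Planckian stretched horizon.
In case (a), Bob can hover far outside $\sqrt{r_{0}\lp}$, but Alice always acts inside it.

\section{\label{sec:dis}Discussion: Far from the singularity}

We have constructed a decoder that works where the radiation is measured.
With it, the duplication experiment for an old Schwarzschild black hole needs neither many fields nor an inner horizon.

The result has three limitations.
It rests on (i)--(iii) and on ideal laboratories.
Charlie's computation is not limited in complexity, so the objection of Harlow and Hayden \cite{HH} may apply to a black hole formed by collapse, although his work can be finished before the experiment begins.
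Our constants are independent of $M$ but are not optimized, so the result is asymptotic in $M$.

The calculation also suggests which assumption may fail.
In Equation~(\ref{accepted}), the dominant accepted component has the carrier field in its vacuum.
If operations on $E$ really act behind the horizon \cite{MS}, then Bob accepts, goes in, and finds no carrier.
This gives up (iii), in agreement with the resolutions proposed in \cite{MSY}\cite{Yoshida}.
A firewall also gives up (iii), while the remnant picture discussed in \cite{YZ} gives up (i).

Every event of the experiment takes place at $|UV|\ll r_{0}^{2}$.
Therefore, \textit{if (i) and (ii) hold, no modification of physics near the singularity can prevent the duplication; the semi-classical interior must fail where the curvature is small.}

\section*{Appendix. Realization of the laboratories}

Here we give order-of-magnitude estimates for case (b).
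They support the test-system approximation and are not used in the derivations above.
We drop constants that are independent of $M$.

\subsection*{Propulsion and support}

After accepting, Bob needs to transport only the two spins $b$ and $h$.
A probe that can be localized within $\rho$ has a mass of order $1/\rho$.
Its rapidity changes by $\chi+O(1)$, so a photon rocket needs the initial mass
\begin{eqnarray}
m_{B}\sim\frac{e^{\chi}}{\rho}\sim\frac{\ell}{\lp^{2}}.
\end{eqnarray}
Its gravitational radius is of order $\ell\ll\rho$, and $m_{B}/M\sim\ell/r_{0}\ll1$.

Before the descent, the laboratories can hang from strings, as in black hole mining \cite{UW}\cite{Brown}.
Bob's string needs a tension $\mathcal{T}\sim m_{B}/\rho$, so that $G\mathcal{T}\sim\ell/\rho\ll1$.
This tension is far above the melting scale $1/\rho^{2}$.
Alice's string needs $G\mathcal{T}\sim\lp^{2}/\ell^{2}\ll1$.
The number of strings does not grow with $M$.

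\subsection*{Finding the carrier}

Locating and reading the carrier may require a heavier instrument than the probe.
Such an instrument needs no rocket.
In Alice's frame, it can be released from rest at $t=0$ and $z=2\rho e^{\chi}\ll r_{0}$.
It is then at rest in the same frame as the carrier, and the probe can join it in a time of order $L$.
After its release it stays in $V\geq2\rho e^{\chi}$, outside the causal past of Bob's decision.
Its fall therefore cannot affect the decoding.

\end{document}
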